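\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\NG}{\mathrm{NG}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tO}{\tilde{\mathcal{O}}}

\title{\Large\bfseries Optimal Last-Iterate Rates for Payoff-Based Independent Learning in Zero-Sum Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-player zero-sum stochastic games in which each player sees only the states of a single trajectory, its own actions, and its own payoffs. We give a symmetric and rational algorithm under which, in matrix games and irreducible stochastic games, the policies actually played have Nash gap $\tO(k^{-1/2})$ at all times $k$ with high probability. The best previous rate was $\tO(k^{-1/4})$. When only one joint policy is assumed irreducible, we obtain an $\tO(\epsilon^{-2})$ sample complexity with no smoothing bias. In that setting the last-iterate rates are $\tO(k^{-1/3})$ in expectation and $\tO(k^{-1/(\kappa+2)})$ with high probability, where $\kappa$ measures how fast hitting times grow as exploration vanishes. Matching lower bounds show that all these exponents are optimal. The main idea is that the players can inform each other through their payoffs, at optimal cost in the accuracy, without leaving the set of near-optimal strategies.
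\end{abstract}

\section{Introduction}
When several reinforcement learning agents share an environment, each typically adapts on its own and is judged by what it currently plays. Two-player zero-sum stochastic games \citep{shapley} are the basic model of this situation. A learning rule for them should be \emph{payoff-based} and \emph{independent}: it should use only the states and the player's own actions and payoffs. It should also be \emph{symmetric} between the players and \emph{rational}, meaning that it learns a best response to a stationary opponent \citep{bowling}.

\citet{chen23} gave a finite-sample analysis of such a rule, assuming only that some joint policy induces an irreducible and aperiodic Markov chain. They proved an $\tO(\epsilon^{-2})$ sample complexity up to a smoothing bias proportional to a softmax temperature $\tau$, with constants exponential in $1/\tau$. They asked for a sharp rate with vanishing bias. The best bias-free last-iterate rate obtained since is $\tO(k^{-1/4})$, proved for matrix games by \citet{fiegel26} and for games that are irreducible under \emph{every} policy by \citet{zhang26}. A lower bound of \citet{fiegel25} has been taken to show that this rate is optimal.

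In this paper, we show that it is not, and we determine the optimal exponents. Table~\ref{tab} summarizes the results.

\begin{table}[h]
\centering\small
\begin{tabular}{lccc}
\toprule
& \multicolumn{2}{c}{All policies irreducible} & One policy irreducible\\
Guarantee on the Nash gap & Previous & This paper & This paper\\
\midrule
Played policies, all times, high probability & $k^{-1/4}$ & $k^{-1/2}$ & $k^{-1/(\kappa+2)}$\\
Played policies, each time, in expectation & $k^{-1/4}$ & $k^{-1/2}$ & $k^{-1/3}$\\
Output policy after $k$ samples & & $k^{-1/2}$ & $k^{-1/2}$\\
\bottomrule
\end{tabular}
\caption{Rates without shared randomness, up to logarithms and game parameters. The previous rate is that of \citet{zhang26}. Each of our rates has a matching lower bound.}\label{tab}
\end{table}

\subsection{Contributions}
\subsubsection{Zero-Sum Matrix Games}
\paragraph{Algorithm Design.} We introduce \emph{Probe--Signal--Certify} (PSC). Each player keeps a basis of its own near-optimal strategies and plays only mixtures of near-optimal strategies. It measures how exploitable the opponent's basis is, reports the measurements by modulating its play, and uses the opponent's report to build a better basis.

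\paragraph{Finite-Sample Analysis.} PSC has an anytime last-iterate rate of $\tO(k^{-1/2})$ (Theorem~\ref{thm:matrix}). This rate was previously known only when the opponent's actions are observed.

\subsubsection{Zero-Sum Markov Games}
\paragraph{Algorithm Design.} We run PSC at every state inside minimax value iteration. The resulting algorithm, PSC-VI, uses a single trajectory and needs no knowledge of hitting times or of the horizon.

\paragraph{Finite-Sample Analysis.} Theorems~\ref{thm:track}--\ref{thm:exp} give the rates in Table~\ref{tab}. In particular, Theorem~\ref{thm:explore} removes the smoothing bias from the main bound of \citet{chen23} at no cost in the exponent. Theorem~\ref{thm:lower} gives lower bounds that hold even for a centralized learner.

\paragraph{Scope.} Optimality refers to the exponent of $k$ or $\epsilon$. Our polynomial factors are large, especially in the number of actions. PSC is not a best-response dynamics: it uses no side channel and no shared seed, but it deliberately signals through play. Our high-probability bounds take the confidence level as an input, and we prove rationality only against stationary opponents. The algorithm of \citet{zhang26} has neither of these last two restrictions.

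\subsection{Challenges \& Techniques}
\paragraph{The Opponent Holds the Information.} A player's action-payoff pairs show how exploitable the \emph{opponent} is. This is what drives the $k^{-1/4}$ lower bound of \citet{fiegel25}, which assumes that the sampled actions of one player are never observed. In independent learning, that player knows its own actions and can pass on what it learns. Fiegel et al.\ note that bits can be passed through the choice of policies. The difficulty is to do so with only $\tO(\epsilon^{-2})$ samples while every policy played is $\mathcal O(\epsilon)$-optimal.

\paragraph{The Channel May Not Exist.} The near-optimal strategies of one player may all look alike to the other. We prove a dichotomy. Either the listener can decode the message, or every strategy of the speaker is near-optimal and the listener does not need the message.

\paragraph{Rarely Played Actions.} Some actions can be played only with probability of order $\epsilon$, so their payoffs are poorly estimated. A point on the central path of the game shows that the constraints imposed by these actions have correspondingly large slack.

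\subsection{Related Work}
\paragraph{Last-Iterate Convergence in Matrix Games.} The high-probability rate with bandit feedback was improved from $k^{-1/8}$ \citep{cai23} to $k^{-1/5}$ \citep{cai25} and then to $k^{-1/4}$ \citep{fiegel26}. With a shared seed, \citet{fiegel25} obtain $k^{-1/3}$ in expectation. With observed opponent actions, \citet{hait} obtain $k^{-1/2}$ by solving an estimated game with a log barrier, and \citet{zhang26b} obtains the optimal dependence on the number of actions.

\paragraph{Independent Learning in Markov Games.} \citet{sayin} prove asymptotic guarantees. When all policies are irreducible, the known rates are $k^{-1/8}$ for a final iterate \citep{wei,chen24}, and $k^{-1/(9+\nu)}$ for any $\nu>0$ \citep{cai23} and $k^{-1/4}$ \citep{zhang26} for all iterates. \citet{ouhamma} obtain polynomial sample complexity when only one policy is irreducible. Bounds of order $\epsilon^{-2}$ are known for output policies in finite-horizon games with resets or a simulator \citep{jin,li}.

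\paragraph{Borrowed Tools.} Signaling through payoffs was used in multiplayer bandits by \citet{boursier}, where it also overturned presumed limits. Our bases are the barycentric spanners of \citet{awerbuch}. Pessimistic inner approximations of an unknown feasible set are standard in safe linear bandits \citep{amani}. Computing a common value estimate from common observations also appears in \citet{zhang26}.

\section{Independent Learning for Zero-Sum Matrix Games}\label{sec:matrix}
Let $m\ge2$ be a commonly known bound on the number of actions. Each player duplicates actions so that it has exactly $m$, and $\Delta$ denotes the simplex in $\mathbb R^m$. At time $k=1,2,\dots$, player $i$ chooses $\pi_k^i\in\Delta$ from its own past actions and payoffs. It samples $A^i_k\sim\pi^i_k$ with fresh private randomness and receives a payoff $Z^i_k=-Z_k^{-i}\in[-H,H]$. Given the past and both actions, $Z^i_k$ has mean $X^i(A^i_k,A^{-i}_k)$, where $X^{-i}=-(X^i)^\top$. The bound $H\ge1$ is known.

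We write $X$ for a player's own matrix, $x$ for its strategies, and $y$ for the opponent's. Set
\[
f_X(x)=\min_b\,(X^\top x)(b),\qquad \val(X)=\max_{x\in\Delta}f_X(x),\qquad \K_X(\epsilon)=\{x\in\Delta: f_X(x)\ge\val(X)-\epsilon\}.
\]
The opponent's corresponding set is $\K_{-X^\top}(\epsilon)=\{y\in\Delta:\max_a (Xy)(a)\le\val(X)+\epsilon\}$. These sets are convex.

\begin{definition}[Nash Gap in Matrix Games]
$\NG(\pi)=\sum_{i}\max_{x\in\Delta}(x-\pi^i)^\top X^i\pi^{-i}$.
\end{definition}

\subsection{Algorithm: Probe--Signal--Certify}
\paragraph{Frames.} A \emph{frame} is an invertible matrix $F$ with columns $x_1,\dots,x_m\in\Delta$. Its \emph{center} is $\bar x=\frac1m\sum_l x_l$, which has positive entries. We put $x_l^+=(\bar x+x_l)/2$. The frame \emph{$\Lambda$-spans} a set $\K\subseteq\Delta$ if $\|F^{-1}x\|_\infty\le\Lambda$ for all $x\in\K$. In that case, every $x\in\K$ satisfies
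\begin{equation}\label{eq:span}
\mathbf 1^\top F^{-1}x=1,\qquad \|F^{-1}x\|_1\le\Lambda m,\qquad x\le\Lambda m\,\bar x\quad\text{entrywise}.
\end{equation}
Every compact $\K\subseteq\Delta$ with linear span $\mathbb R^m$ is $2$-spanned by a frame with columns in $\K$. Indeed, by Cramer's rule a frame of maximal absolute determinant even $1$-spans it. A $2$-spanning frame can be found by polynomially many linear optimizations over $\K$ \citep{awerbuch}.

\paragraph{Blocks.} One stage of PSC has inputs $F$, $0<\epsilon\le2H$, $0<\zeta\le\epsilon/4$, and $\delta\in(0,1)$. Its parameters are
\begin{gather*}
\Lambda=30,\qquad \eta=\frac{\zeta}{100\Lambda^2m^3},\qquad L=m(m+1)\left\lceil\log_2\frac{20H}{\eta}\right\rceil,\\
B=m+mL+3,\qquad N=\left\lceil\frac{18H^2}{\eta^2}\log\frac{4(m+1)B}{\delta}\right\rceil .
\end{gather*}
The stage consists of $B$ blocks of $N$ rounds. In each block, the player uses a fixed strategy $\xi\ge\bar x/3$ and records
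\[
z=\frac1N\sum_{n}Z_n,\qquad g(a)=\frac{\bar x(a)}{\xi(a)}\cdot\frac1N\sum_{n}Z_n\mathbf 1\{A_n=a\}.
\]
If the opponent plays $y$, their means are $\xi^\top Xy$ and $\bar x(a)(Xy)(a)$. The second mean does not depend on $\xi$, so both players can speak and listen in the same block.

\begin{algorithm}[ht]\caption{One Stage of Probe--Signal--Certify}\label{alg:psc}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $F,\epsilon,\zeta,\delta$.
\STATE \textbf{Probe.} Play a block of $\bar x$ and record $(z_0,g_0)$. For $l=1,\dots,m$, play a block of $x_l^+$ and record $g_l$.
\STATE \textbf{Signal.} Let $w(a)$ be $\bar x(a)$ rounded up to a multiple of $\eta/H$. Let $M(a,l)$ be $2g_l(a)-g_0(a)$ rounded to the nearest multiple of $\eta$. Write $(w,M)$ as $L$ bits. For each bit and each $l=1,\dots,m$, play a block of $x_l^+$ if the bit is $1$ and a block of $\bar x$ otherwise.
\STATE \textbf{Listen.} Let $(a_\circ,l_\circ)$ maximize $|g_l(a)-g_0(a)|$.
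\IF{the maximum exceeds $4\eta$}
\STATE Read an opponent's bit as $1$ if, in the $l_\circ$-th block of that bit, $g(a_\circ)$ is closer to $g_{l_\circ}(a_\circ)$ than to $g_0(a_\circ)$, and as $0$ otherwise. Decode $(w',M')$ and set
\[
\hat f(x)=\min_b\frac{-(M'F^{-1}x)(b)-5\eta\|F^{-1}x\|_1}{w'(b)} .
\]
\ELSE
\STATE Set $\hat f(x)=\sum_a\frac{x(a)}{\bar x(a)}\big(g_0(a)-13\Lambda m\eta\big)$.
\ENDIF
\STATE \textbf{Certify.} Let $\hat x$ maximize $\hat f$ over $\Delta$, and let $\hat\K=\{x\in\Delta:\hat f(x)\ge\hat f(\hat x)-\epsilon+\zeta\}$. Let $F'$ be a frame with columns in $\hat\K$ that $2$-spans $\hat\K$.
\STATE \textbf{Evaluate.} Play a block of $\frac23\bar x+\frac13\hat x$ and a block of $\frac13\bar x+\frac23\hat x$, recording $z_1$ and $z_2$. Let $\hat v$ be $z_0-3z_1+3z_2$ clipped to $[-H,H]$.
\STATE \textbf{Output:} $(F',\hat x,\hat v)$.
\end{algorithmic}
\end{algorithm}

Each entry of $(w,M)$ takes at most $20H/\eta$ values, so $L$ bits suffice. We fix a code in which every bit string decodes to a message with $w'>0$, and we break all ties by a fixed rule. The function $\hat f$ is concave and piecewise linear. The polytope $\hat\K$ contains a neighborhood of $\hat x$ in $\Delta$, so $F'$ always exists. The evaluation step is needed only for Markov games.

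\subsection{Finite-Sample Analysis}
Let $H=1$. Each player starts from $F=I$. For $t=0,1,\dots$, it runs Algorithm~\ref{alg:psc} with inputs $(F,\,2^{1-t},\,2^{-2-t},\,\delta/(4(t+1)^2))$ and then replaces $F$ by $F'$. Throughout, $C$ denotes a numerical constant.

\begin{theorem}\label{thm:matrix}
If both players follow this rule, then with probability at least $1-\delta$,
\[
\NG(\pi_k)\le\frac{Cm^{9/2}\log(mk/\delta)}{\sqrt k}\qquad\text{for all }k\ge1 .
\]
\end{theorem}

This is the case $|\cS|=1$, $\gamma=0$ of Theorem~\ref{thm:track} below. The exponent is that of a two-armed bandit, so it cannot be improved.

\section{Independent Learning for Zero-Sum Markov Games}
Consider a game $\cM$ with finite state space $\cS$ and discount factor $\gamma\in[0,1)$, and put $H=1/(1-\gamma)$. Given the state and both actions, the reward $R^1=-R^2\in[-1,1]$ and the next state are drawn from a fixed unknown law. At time $k$, player $i$ chooses a stationary policy $\pi_k^i:\cS\to\Delta$ from the observed states and its own actions and rewards. It then samples its action from $\pi^i_k(S_k)$. The players know $\cS$, $\gamma$, and $m$. The initial state is arbitrary, and there are no resets. Let $v^i_\pi$ be player $i$'s discounted value under a stationary joint policy $\pi$.

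\begin{definition}[Nash Gap in Markov Games]
$\NG(\pi)=\max_{s}\sum_i\big(\max_{\mu}v^i_{\mu,\pi^{-i}}(s)-v^i_\pi(s)\big)$.
\end{definition}

This gap is at most $2H$. It dominates the gap of \citet{chen23} for every initial distribution, and exceeds it by a factor of at most $|\cS|$ for the uniform one.

\subsection{Algorithm: Probe--Signal--Certify with Value Iteration}
For $v\in\mathbb R^{\cS}$, let $\mathcal T^i(v)(s)$ be the matrix with entries $\E[R^i+\gamma v(S')\mid s,a^i,a^{-i}]$. The map $v\mapsto(\val(\mathcal T^i(v)(s)))_{s\in\cS}$ is a $\gamma$-contraction in $\|\cdot\|_\infty$, and its fixed point $v_*^i=-v_*^{-i}$ is the value of the game \citep{shapley}.

\paragraph{Algorithmic Ideas.} Algorithm~\ref{alg:vi} performs one step of this iteration per stage. In \emph{tracking} mode, the frames follow the near-optimal sets, so the policies played converge. In \emph{exploring} mode, the frames stay equal to $I$, so exploration does not decay and only the output $\hat\pi$ converges. We write $\hat\pi_k$ for the joint output at time $k$.

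\begin{algorithm}[ht]\caption{PSC-VI (player $i$)}\label{alg:vi}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $\delta\in(0,1)$ and a mode. Set $v_0^i=0$, $F_0^i(s)=I$ for all $s$, and $\hat\pi^i$ uniform.
\FOR{$t=0,1,\dots$}
\STATE Set $\epsilon_t=2H\big(\frac{1+\gamma}2\big)^t$, $\zeta_t=\frac{\epsilon_t}{8H}$, and $\delta_t=\frac{\delta}{4|\cS|(t+1)^2}$.
\STATE For each $s$, start a copy of Algorithm~\ref{alg:psc} with inputs $(F^i_t(s),\epsilon_t,\zeta_t,\delta_t)$.
\STATE At each visit to $s$, advance its copy by one round, with payoff $Z^i=R^i+\gamma v_t^i(S')$. Once the copy has finished, play the center of $F_t^i(s)$ at $s$. Continue until all copies have finished.
\STATE For each $s$, with $(F',\hat x,\hat v)$ the output of its copy, set $v^i_{t+1}(s)=\hat v$ and $\hat\pi^i(s)=\hat x$. Set $F^i_{t+1}(s)=F'$ in tracking mode and $F^i_{t+1}(s)=I$ in exploring mode.
\ENDFOR
\end{algorithmic}
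\end{algorithm}

\paragraph{Algorithm Details.} The played policy $\pi_k^i(s)$ is the strategy that would be used at the next visit to $s$. Both players count the same visits, so their blocks are aligned. The estimate $\hat v$ is an odd function of the observed payoffs, so $v_t^1=-v_t^2$ for all $t$. Hence the auxiliary games are exactly zero-sum, and $|Z^i|\le1+\gamma H=H$.

\paragraph{Randomly Placed Restarts.} For bounds in expectation, Algorithm~\ref{alg:restart} reruns PSC-VI in windows whose positions are random. This follows the explore-or-exploit scheme of \citet{fiegel25}. We replace their shared seed by bits extracted from the trajectory with the method of \citet{vonneumann}. The products in Line~4 are unchanged when all rewards change sign, so both players compute the same offsets. The $j$-th window lies inside $[2^j,2^{j+1})$.

\begin{algorithm}[ht]\caption{PSC-VI with Restarts}\label{alg:restart}
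\begin{algorithmic}[1]
\STATE \textbf{Input:} a mode. Set $U_6=0$. Outside the windows below, play the stored policy, initially uniform.
\FOR{$j=6,7,\dots$}
\STATE Open a window at time $2^j+U_j$, and play uniformly for $\lceil2^{j/2}\rceil$ steps.
\STATE For each state, form two \emph{streams} $W_1,W_2,\dots$ from its successive visits in these steps: the rewards, and the indices of the next states. In each stream, list the signs of $W_1-W_2,W_3-W_4,\dots$, delete the zeros, and multiply the rest in consecutive disjoint pairs.
\STATE If some stream yields $j$ products, read the first $j$ products of the first such stream as the binary digits of $U_{j+1}\in\{0,\dots,2^j-1\}$. Otherwise set $U_{j+1}=0$.
\STATE Run a fresh copy of Algorithm~\ref{alg:vi} with $\delta=2^{-j}$ for $\ell_j$ steps, where $\ell_j=2^{j-2}$ in tracking mode and $\ell_j=\lceil2^{2j/3}\rceil$ in exploring mode. Store its output and close the window.
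\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Finite-Sample Analysis}
We use the assumption of \citet{chen23}, without aperiodicity. If it fails, some state is unreachable from some initial state.

\begin{assumption}\label{as}
Some stationary joint policy induces an irreducible Markov chain.
\end{assumption}

Say that a joint policy has \emph{floor} $\lambda\in(0,1/m]$ if each player gives each action probability at least $\lambda$ at every state. Define the nonincreasing function
\[
D(\lambda)=1+\sup_{\pi\text{ with floor }\lambda}\ \max_{s,s'}\ \E_\pi\big[\min\{n\ge0:S_n=s'\}\mid S_0=s\big].
\]
Let $d=|\cS|-1$, and let $p_{\min}$ be the least positive transition probability. Under Assumption~\ref{as}, any target is reached within $d$ steps with probability at least $(\lambda^2p_{\min})^d$. So there are $D_0$ and an integer $0\le\kappa\le2d$ such that
\begin{equation}\label{eq:kappa}
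D(\lambda)\le D_0\lambda^{-\kappa}\qquad\text{for all }\lambda\in(0,1/m].
\end{equation}
The case $\kappa=0$ is the uniform hitting time assumption of \citet{wei}, \citet{cai23}, and \citet{zhang26}. Below, $\iota=\log(mH^2|\cS|/(\delta\epsilon))$.

\begin{theorem}[Last-Iterate Bound]\label{thm:track}
Suppose that Assumption~\ref{as} holds and both players follow Algorithm~\ref{alg:vi} in tracking mode. With probability at least $1-\delta$, for all $\epsilon\in(0,H]$, we have $\NG(\pi_k)\le\epsilon$ and $\NG(\hat\pi_k)\le\epsilon$ whenever
\[
k\ \ge\ \frac{Cm^9H^7\iota^2}{\epsilon^2}\,D\!\left(\frac{\epsilon}{1440\,mH^2}\right).
\]
In particular, under \eqref{eq:kappa}, $\NG(\pi_k)=\tO(k^{-1/(\kappa+2)})$ simultaneously for all $k$.
\end{theorem}

For $\kappa=0$, this requires $\tO(D_0m^9H^7\epsilon^{-2})$ steps, compared with $\tO(D_0m^4H^9\epsilon^{-4})$ in \citet{zhang26}.

\begin{theorem}[Sample Complexity]\label{thm:explore}
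Suppose that Assumption~\ref{as} holds and both players follow Algorithm~\ref{alg:vi} in exploring mode. With probability at least $1-\delta$, for all $\epsilon\in(0,H]$, we have $\NG(\hat\pi_k)\le\epsilon$ whenever
\[
k\ \ge\ \frac{Cm^9H^7\iota^2}{\epsilon^2}\,D\!\left(\frac1{3m}\right).
\]
\end{theorem}

Taking $\delta=\epsilon/(2H)$ gives $\E[\NG(\hat\pi_k)]\le2\epsilon$ after $\tO(\epsilon^{-2})$ samples. This is the guarantee of \citet{chen23} with no bias term and no temperature. The next result bounds the expected gap of the policy played at every time, with no budget fixed in advance.

\begin{theorem}[Last-Iterate Bound in Expectation]\label{thm:exp}
Suppose that Assumption~\ref{as} holds and both players follow Algorithm~\ref{alg:restart}.
\begin{enumerate}[(1)]
\item In exploring mode, $\E[\NG(\pi_k)]=\tO(k^{-1/3})$.
\item In tracking mode, if \eqref{eq:kappa} holds with $\kappa=0$, then $\E[\NG(\pi_k)]=\tO(k^{-1/2})$.
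\end{enumerate}
The hidden constants depend only on $|\cS|$, $m$, $H$, and on $D(1/(3m))$ in (1) or $D_0$ in (2).
\end{theorem}

\begin{theorem}[Lower Bounds]\label{thm:lower}
For every integer $\kappa\ge0$, there is a family of games $\{\cM_{\kappa,\theta}:|\theta|\le1/4\}$ with $\kappa+2$ states, $m=2$, $\gamma=1/2$, deterministic rewards, and $D(\lambda)\le9(\kappa+1)\lambda^{-\kappa}$, for which the following holds. Put $r_k=k^{-1/(\kappa+2)}/80$. Consider any algorithm, even one that controls both players and sees both actions.
\begin{enumerate}[(1)]
\item For every $k_0$, there is $\theta$ with $\Prob(\NG(\pi_k)\le r_k\text{ for all }k\ge k_0)<0.9$.
\item If $\kappa\in\{0,1\}$, then for every $k_0$ there are $\theta$ and $k\ge k_0$ with $\E[\NG(\pi_k)]>r_k$.
\item If $\kappa=0$, then for every sufficiently large $k$ and every output $\hat\pi_k$ computed from the first $k$ steps, there is $\theta$ with $\Prob(\NG(\hat\pi_k)>r_k)>0.1$.
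\end{enumerate}
\end{theorem}

The games $\cM_{1,\theta}$ satisfy \eqref{eq:kappa} for every $\kappa\ge1$, so all the exponents in Table~\ref{tab} are optimal. In particular, Assumption~\ref{as} alone permits no high-probability last-iterate rate with an exponent independent of the game.

\begin{corollary}[Rationality]\label{cor}
Suppose that the opponent of player $i$ plays a stationary policy $\pi^{-i}$, and that the induced one-player game satisfies Assumption~\ref{as}. This is automatic if $\cM$ satisfies \eqref{eq:kappa} with $\kappa=0$, or if $\cM$ satisfies Assumption~\ref{as} and $\pi^{-i}$ has full support. Then Theorems~\ref{thm:track}--\ref{thm:exp} hold with $D$ computed in the induced game, and with the Nash gap replaced by player $i$'s suboptimality against $\pi^{-i}$.
\end{corollary}

\section{Analyzing Algorithm~\ref{alg:vi}}\label{sec:analysis}
This section states the steps behind Theorems~\ref{thm:track} and \ref{thm:explore} and then combines them. The lemmas are proved in Appendix~\ref{app:lemmas}.

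\subsection{Analysis of the Inner Loop: Certificates}
We begin with a standard property of the central path. Each constraint on one player has slack inversely proportional to the probability that the other player gives to the corresponding action.

\begin{lemma}\label{lem:center}
For every $X$ and $\tau>0$, there are $x^*,y^*\in\Delta$ with positive entries such that, for all $a$ and $b$,
\[
(X^\top x^*)(b)\ge\val(X)-2m\tau+\frac{\tau}{y^*(b)},\qquad (Xy^*)(a)\le\val(X)+2m\tau-\frac\tau{x^*(a)} .
\]
\end{lemma}

We use this pair with $\tau=\zeta/(4m)$. The next lemma says that $\hat f$ is a valid lower bound whose error fits inside this slack, whether or not the player hears its opponent.

\begin{lemma}\label{lem:cert}
Suppose that both players run Algorithm~\ref{alg:psc}, that each player's frame $\Lambda$-spans its set $\K_{X^i}(\epsilon)$, and that all block statistics are within $\eta$ of their means. Then, for each player, $\hat f\le f_X$ on $\Delta$, and
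\begin{equation}\label{eq:cert}
\hat f(x)\ge\min_b\Big\{(X^\top x)(b)-\frac{\tau}{2y^*(b)}\Big\}-\frac\zeta2\qquad\text{for all }x\in\K_X(\epsilon).
\end{equation}
\end{lemma}

\subsection{Analysis of the Inner Loop: Frame Update}
By \eqref{eq:cert}, the certified set contains a half-size copy of $\K_X(\epsilon)$. This restores the spanning constant at every stage.

\begin{lemma}\label{lem:stage}
Suppose that both players run Algorithm~\ref{alg:psc} and that each player's frame $\Lambda$-spans its set $\K_{X^i}(\epsilon)$. With probability at least $1-\delta$, the following hold for both players:
\begin{enumerate}[(1)]
\item $\hat x\in\K_X(\zeta)$ and $|\hat v-\val(X)|\le2\zeta$;
\item the columns of $F'$ lie in $\K_X(\epsilon)$, and $F'$ $6$-spans $\K_X(\epsilon)$.
\end{enumerate}
\end{lemma}

\subsection{Analysis of the Outer Loop}
Let $\K^i_{t,s}(\cdot)$ and $\K^i_{*,s}(\cdot)$ be the near-optimal sets of $\mathcal T^i(v_t^i)(s)$ and $\mathcal T^i(v_*^i)(s)$. Put $\lambda_t=\epsilon_t/(180Hm)$ in tracking mode and $\lambda_t=1/(3m)$ in exploring mode.

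\begin{lemma}\label{lem:outer}
Suppose that the conclusions of Lemma~\ref{lem:stage} held at all states in all stages before $t$. Then, for all $i$ and $s$:
\begin{enumerate}[(1)]
\item $\|v^i_t-v^i_*\|_\infty\le\epsilon_t/2$, and $F_t^i(s)$ $\Lambda$-spans $\K^i_{t,s}(\epsilon_t)$;
\item every joint policy played in stage $t$ has floor $\lambda_t$;
\item during stage $t$, the output $\hat\pi^i(s)$ lies in $\K^i_{*,s}(4\epsilon_t)$, and in tracking mode so do the columns of $F_t^i(s)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:global}
If $\pi^i(s)\in\K^i_{*,s}(u)$ for all $i$ and $s$, then $\NG(\pi)\le2Hu$.
\end{lemma}

\begin{lemma}\label{lem:visit}
Under Assumption~\ref{as}, consider any history-dependent play in which all policies have floor $\lambda$. For any integer $n\ge1$ and any initial state, every state is visited at least $n$ times in the first $12nD(\lambda)$ steps with probability at least $1-|\cS|e^{-n/2}$.
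\end{lemma}

\subsection{Combining the Bounds}
\begin{proof}[Proof of Theorems~\ref{thm:track} and \ref{thm:explore}]
Let $n_t$ be the value of $BN$ in stage $t$. Call stage $t$ \emph{good} if it lasts at most $12n_tD(\lambda_t)$ steps and the conclusions of Lemma~\ref{lem:stage} hold at all states.

Condition on a history in which all earlier stages are good. The copy at state $s$ uses only the outcomes observed at $s$, and each visit produces a fresh outcome. This copy therefore faces the repeated zero-sum matrix game with matrices $\mathcal T^i(v_t^i)(s)$. By Lemma~\ref{lem:outer}(1), Lemma~\ref{lem:stage} applies to it. By Lemma~\ref{lem:outer}(2), Lemma~\ref{lem:visit} applies to the stage, and $e^{-n_t/2}\le\delta_t$. So stage $t$ fails to be good with conditional probability at most $2|\cS|\delta_t$. These probabilities sum to less than $\delta$. From now on, suppose that all stages are good.

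Lemmas~\ref{lem:outer}(3) and \ref{lem:global} give $\NG(\hat\pi_k)\le8H\epsilon_t$ during stage $t$. In tracking mode, each strategy played at $s$ is a convex combination of the columns of $F_t^i(s)$ and the new point $\hat x$. By Lemma~\ref{lem:outer}(3), applied to $t$ and $t+1$, all of these lie in $\K^i_{*,s}(4\epsilon_t)$. Hence $\NG(\pi_k)\le8H\epsilon_t$ as well.

Fix $\epsilon\in(0,H]$, and let $t_\epsilon$ be the first stage with $8H\epsilon_t\le\epsilon$. For $t<t_\epsilon$, we have $\epsilon_t>\epsilon/(8H)$ and $t\le2H\log(16H^2/\epsilon)$. Therefore $B=\mathcal O(m^3\iota)$ and $N=\mathcal O(m^6H^4\epsilon_t^{-2}\iota)$ in stage $t$. Summing a geometric series gives
\[
\sum_{t<t_\epsilon}\epsilon_t^{-2}\le2H(8H/\epsilon)^2,\qquad\text{and so}\qquad \sum_{t<t_\epsilon}n_t=\mathcal O(m^9H^7\iota^2\epsilon^{-2}).
\]
Finally, for $t<t_\epsilon$, we have $\lambda_t\ge\epsilon/(1440mH^2)$ in tracking mode and $\lambda_t=1/(3m)$ in exploring mode. Stage $t_\epsilon$ therefore begins by the time stated in each theorem.
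\end{proof}

\section{Conclusion}
We determined the optimal exponents for payoff-based independent learning in zero-sum stochastic games. In irreducible games, unobserved actions and the demand that every iterate be near equilibrium leave the rate at $k^{-1/2}$. Under Assumption~\ref{as} alone, last-iterate convergence is slower only because some states must be reached through suboptimal play. Two questions remain open. The first is the optimal dependence on $m$ and $H$. The second is whether a simple incremental rule, such as a smoothed best-response dynamics, can carry the information that PSC sends explicitly.

\appendix
\begin{center}{\Large\bfseries Appendices}\end{center}

\section{Proofs of the Supporting Lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:center}}
For fixed $y$, the function $x^\top Xy+\tau\sum_a\log x(a)$ has a unique maximizer on $\Delta$. This maximizer has positive entries and is continuous in $y$. The same is true of the minimizer of $x^\top Xy-\tau\sum_b\log y(b)$ for fixed $x$. Brouwer's theorem gives a pair $(x^*,y^*)$ of mutual optimizers.

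Put $u=(x^*)^\top Xy^*$. The optimality conditions say that $(Xy^*)(a)+\tau/x^*(a)$ does not depend on $a$, and that $(X^\top x^*)(b)-\tau/y^*(b)$ does not depend on $b$. Averaging under $x^*$ and $y^*$ identifies the constants:
\[
(Xy^*)(a)+\frac\tau{x^*(a)}=u+m\tau,\qquad (X^\top x^*)(b)-\frac{\tau}{y^*(b)}=u-m\tau .
\]
Thus $u-m\tau\le\val(X)\le u+m\tau$, and both inequalities follow.\qed

\subsection{Proof of Lemma~\ref{lem:cert}}
Write $y_l$, $\bar y$, and $y_l^+$ for the opponent's columns, center, and probes, and let $\K'(\cdot)=\K_{-X^\top}(\cdot)$. We have $2m\tau=\zeta/2$ and $\Lambda^2m^2\eta=\tau/25$. Lemma~\ref{lem:center} gives $x^*\in\K_X(\epsilon)$ and $y^*\in\K'(\epsilon)$. By \eqref{eq:span},
\begin{equation}\label{eq:dom}
\frac1{\bar x(a)}\le\frac{\Lambda m}{x^*(a)},\qquad \frac1{\bar y(b)}\le\frac{\Lambda m}{y^*(b)} .
\end{equation}

\paragraph{Case 1: the maximum in Line 4 exceeds $4\eta$.} In the $l_\circ$-th block of a bit, the opponent plays $y^+_{l_\circ}$ or $\bar y$. So $g(a_\circ)$ has the same mean as $g_{l_\circ}(a_\circ)$ or $g_0(a_\circ)$, respectively. It is within $2\eta$ of the correct reference, and hence more than $2\eta$ from the other. The decoded $(w',M')$ is therefore the opponent's message.

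The opponent's matrix is $-X^\top$, and $2x_l^+-\bar x=x_l$. Before rounding, its entry $(b,l)$ is thus within $3\eta$ of $-\bar y(b)(X^\top x_l)(b)$. Rounding $M'$ and replacing $\bar y$ by $w'$ each add at most $\eta$. Hence
\[
w'(b)\ge\bar y(b),\qquad |M'(b,l)+w'(b)(X^\top x_l)(b)|\le5\eta .
\]
For $x\in\Delta$ and $c=F^{-1}x$, linearity gives
\[
(X^\top x)(b)-\frac{10\eta\|c\|_1}{\bar y(b)}\ \le\ \frac{-(M'c)(b)-5\eta\|c\|_1}{w'(b)}\ \le\ (X^\top x)(b).
\]
The right inequality shows $\hat f\le f_X$. If $x\in\K_X(\epsilon)$, then \eqref{eq:span} and \eqref{eq:dom} give
\[
\frac{10\eta\|c\|_1}{\bar y(b)}\le\frac{10\Lambda^2m^2\eta}{y^*(b)}\le\frac{\tau}{2y^*(b)},
\]
which proves \eqref{eq:cert}.

\paragraph{Case 2: the maximum is at most $4\eta$.} The means of $g_l(a)$ and $g_0(a)$ then differ by at most $6\eta$. Since $y_l-\bar y=2(y_l^+-\bar y)$, we have $\bar x(a)|(X(y_l-\bar y))(a)|\le12\eta$ for all $a$ and $l$. By \eqref{eq:span}, each $y\in\K'(\epsilon)$ satisfies $y-\bar y=\sum_lc_l(y_l-\bar y)$ with $\|c\|_1\le\Lambda m$. Therefore
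\begin{equation}\label{eq:flat}
\bar x(a)\,|(X(y-\bar y))(a)|\le12\Lambda m\eta\qquad\text{for all }a\text{ and all }y\in\K'(\epsilon).
\end{equation}
Apply \eqref{eq:flat} to both $y$ and $y^*$, and then use \eqref{eq:dom} and Lemma~\ref{lem:center}. For all $y\in\K'(\epsilon)$,
\[
(Xy)(a)\le(Xy^*)(a)+\frac{24\Lambda^2m^2\eta}{x^*(a)}\le(Xy^*)(a)+\frac{\tau}{x^*(a)}\le\val(X)+\frac\zeta2 .
\]
So the continuous function $y\mapsto\max_a(Xy)(a)-\val(X)$ takes no value in $(\zeta/2,\epsilon]$. It takes the value $0$, and $\Delta$ is connected. It follows that $\K'(\epsilon)=\Delta$.

We may therefore apply \eqref{eq:flat} to each pure strategy $b$. Including the error of $g_0$, we get
\[
|\bar x(a)X(a,b)-g_0(a)|\le13\Lambda m\eta\qquad\text{for all }a,b.
\]
Multiply by $x(a)/\bar x(a)$ and sum over $a$. For every $x\in\Delta$ and every $b$,
\[
(X^\top x)(b)-26\Lambda m\eta\sum_a\frac{x(a)}{\bar x(a)}\ \le\ \hat f(x)\ \le\ (X^\top x)(b).
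\]
Again $\hat f\le f_X$. If $x\in\K_X(\epsilon)$, the sum is at most $\Lambda m^2$ by \eqref{eq:span}. Since $26\Lambda^2m^3\eta\le\zeta/2$, this proves \eqref{eq:cert}.\qed

\subsection{Proof of Lemma~\ref{lem:stage}}
Both strategies are fixed at the start of each block, and each statistic averages $N$ terms in $[-3H,3H]$. By the Azuma--Hoeffding inequality, it deviates from its mean by more than $\eta$ with probability at most $2\exp(-N\eta^2/(18H^2))$. There are $2(m+1)B$ statistics. So Lemma~\ref{lem:cert} applies with probability at least $1-\delta$, and we work on this event.

\paragraph{The Output Strategy.} Lemma~\ref{lem:center} and \eqref{eq:cert} give $\hat f(x^*)\ge\val(X)-\zeta$. Hence
\[
\val(X)-\zeta\le\hat f(\hat x)\le f_X(\hat x)\le\val(X).
\]
This shows that $\hat x\in\K_X(\zeta)$. It also shows that $f_X\ge\hat f\ge\val(X)-\epsilon$ on $\hat\K$, so $\hat\K\subseteq\K_X(\epsilon)$.

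\paragraph{The New Frame.} Let $x\in\K_X(\epsilon)$ and $x'=(x+x^*)/2\in\K_X(\epsilon)$. By Lemma~\ref{lem:center},
\[
(X^\top x')(b)\ge\val(X)-\frac\epsilon2-\frac\zeta4+\frac{\tau}{2y^*(b)}\qquad\text{for all }b.
\]
By \eqref{eq:cert} and $\zeta\le\epsilon/4$,
\[
\hat f(x')\ge\val(X)-\frac\epsilon2-\frac{3\zeta}4\ge\val(X)-\epsilon+\zeta\ge\hat f(\hat x)-\epsilon+\zeta .
\]
So $x'\in\hat\K$. Taking $x=x^*$ shows that $x^*\in\hat\K$ as well. Since $x=2x'-x^*$, we obtain $\|(F')^{-1}x\|_\infty\le2\cdot2+2=6$.

\paragraph{The Value.} Let $\hat y$ be the opponent's output strategy, and put
\[
\phi(u)=((1-u)\bar x+u\hat x)^\top X((1-u)\bar y+u\hat y).
\]
This is a polynomial of degree at most two, so $\phi(1)=\phi(0)-3\phi(1/3)+3\phi(2/3)$. Hence $z_0-3z_1+3z_2$ is within $7\eta\le\zeta$ of $\phi(1)=\hat x^\top X\hat y$. Both $\hat x$ and $\hat y$ are $\zeta$-optimal, so $|\phi(1)-\val(X)|\le\zeta$. Clipping does not increase the error.\qed

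\subsection{Proof of Lemma~\ref{lem:outer}}
We drop the index $i$. We use two elementary facts. First, if the entries of $X$ and $X'$ differ by at most $u$, then
\begin{equation}\label{eq:pert}
\K_X(\epsilon)\subseteq\K_{X'}(\epsilon+2u).
\end{equation}
Second, the entries of $\mathcal T(v)(s)$ and $\mathcal T(v')(s)$ differ by at most $\|v-v'\|_\infty$.

We prove (1) and (3) by induction. They hold at $t=0$, because $\epsilon_0=2H$, $\K_{*,s}(2H)=\Delta$, and $I$ $1$-spans $\Delta$. Suppose that they hold at $t$ and that the conclusions of Lemma~\ref{lem:stage} hold in stage $t$. By contraction,
\[
\|v_{t+1}-v_*\|_\infty\le\frac{\gamma\epsilon_t}2+2\zeta_t=\frac{(1+\gamma)\epsilon_t}4=\frac{\epsilon_{t+1}}2 .
\]
In exploring mode, the frame $I$ spans every set as required. In tracking mode, we use $\|v_{t+1}-v_t\|_\infty\le\epsilon_t$ and \eqref{eq:pert} to get $\K_{t+1,s}(\epsilon_{t+1})\subseteq\K_{t,s}(3\epsilon_t)$. Take $x$ in the latter set and $x^\circ\in\K_{t,s}(0)$. By concavity of $f_X$, the point $x'=\frac13x+\frac23x^\circ$ lies in $\K_{t,s}(\epsilon_t)$. Since $x=3x'-2x^\circ$, Lemma~\ref{lem:stage}(2) gives $\|F_{t+1}(s)^{-1}x\|_\infty\le5\cdot6=\Lambda$. This proves (1).

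The new output and the columns of $F'$ lie in $\K_{t,s}(\epsilon_t)$. By \eqref{eq:pert} and $\epsilon_t\le2\epsilon_{t+1}$, this set is contained in $\K_{*,s}(2\epsilon_t)\subseteq\K_{*,s}(4\epsilon_{t+1})$. This proves (3).

For (2), every strategy played at $s$ is at least $\bar x/3$, where $\bar x$ is the center of $F_t(s)$. In exploring mode, $\bar x$ is uniform. In tracking mode, let $u=\epsilon_t/(2H)\le1$ and let $e_a$ be a pure strategy. The point $(1-u)x^\circ+ue_a$ lies in $\K_{t,s}(\epsilon_t)$. By \eqref{eq:span}, $\bar x(a)\ge u/(\Lambda m)=3\lambda_t$.\qed

\subsection{Proof of Lemma~\ref{lem:global}}
Fix $i$, and consider the operator $v\mapsto(\min_b(\mathcal T^i(v)(s)^\top\pi^i(s))(b))_{s\in\cS}$. It is a monotone contraction with fixed point $\min_\mu v^i_{\pi^i,\mu}$. It maps $v_*^i-Hu\mathbf 1$ to a vector that is at least $v_*^i-(u+\gamma Hu)\mathbf 1=v_*^i-Hu\mathbf 1$. So its fixed point is at least $v^i_*-Hu\mathbf 1$. Equivalently, $\max_\mu v^{-i}_{\mu,\pi^i}\le v_*^{-i}+Hu\mathbf 1$. Add these inequalities for $i=1,2$, and use $v_*^1+v_*^2=v_\pi^1+v_\pi^2=0$.\qed

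\subsection{Proof of Lemma~\ref{lem:visit}}
Fix a target $s'$. For a stationary joint policy $\pi$ with floor $\lambda$, let $h_\pi(s)$ be the expected time to reach $s'$ from $s$. These policies form a compact set and all induce irreducible chains, so $h_\pi$ is finite and continuous in $\pi$. Choose $\pi$ to maximize $\sum_sh_\pi(s)$, and put $h=h_\pi$.

We claim that $1+\E[h(S')\mid s,x,y]\le h(s)$ for all $s\ne s'$ and all $x,y$ with floor $\lambda$. Otherwise, switching to $(x,y)$ at $s$ gives a policy $\pi'$ whose transition matrix satisfies $1+P_{\pi'}h\ge h$ off $s'$, strictly at $s$. Iterating gives $h_{\pi'}\ge h$, strictly at $s$, which contradicts the choice of $\pi$.

By the claim, under any play with floor $\lambda$, the process $h(S_k)+k$ is a supermartingale until $s'$ is reached. So from any history, the expected time to reach $s'$ is at most $D=D(\lambda)$. By Markov's inequality, each interval of $\lceil2D\rceil\le3D$ steps contains a visit to $s'$ with conditional probability at least $1/2$. By the Azuma--Hoeffding inequality, fewer than $n$ of $4n$ consecutive intervals contain a visit with probability at most $e^{-n/2}$. A union bound over $s'$ completes the proof.\qed

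\section{Proof of Theorem~\ref{thm:exp}}
Let $2^j\le k<2^{j+1}$ with $j$ large. Let $G$ be the event that some stream in window $j-1$ yields $j-1$ products. We split $\E[\NG(\pi_k)]$ into three parts.

\paragraph{The Complement of $G$.} Under uniform play, the outcomes at successive visits to a state are i.i.d. We may draw an infinite sequence of outcomes for each state at the start of window $j-1$, independently of the past. For each stream, let $\rho=\Prob(W_1\ne W_2)$. Put $n=\lfloor2^{(j-1)/2}/(24D(1/m))\rfloor$. By Lemma~\ref{lem:visit}, every state is visited $2n$ times during the uniform steps, except with probability $|\cS|e^{-n}$.

Suppose that some stream has $\rho n\ge8j$. By a Chernoff bound, its first $n$ differences include $2j$ nonzero ones, except with probability $e^{-j}$. So $\Prob(G^c)\le e^{-j}+|\cS|e^{-n}$.

Otherwise, every stream has $\rho<\bar\rho:=8j/n$. Each stream then has an atom of mass at least $1-\bar\rho$. Every action pair has probability $m^{-2}$ under uniform play, so this atom has mass at least $1-m^2\bar\rho$ under every action pair. The entries of each matrix $\mathcal T^i(v_*^i)(s)$ are thus within $2Hm^2\bar\rho$ of a constant. By Lemma~\ref{lem:global}, every joint policy has Nash gap at most $8H^2m^2\bar\rho$.

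In both cases, $\E[\NG(\pi_k)\mathbf 1_{G^c}]=\tO(2^{-j/2})$.

\paragraph{Outside the Window.} If $k$ is not in window $j$, then $\pi_k$ is the output of window $j-1$ or window $j$. By Theorems~\ref{thm:track} and \ref{thm:explore}, both outputs have Nash gap $\tO(\ell_{j-1}^{-1/2})$, except with probability $3\cdot2^{-j}$. This part contributes $\tO(2^{-j/3})$ in case (1) and $\tO(2^{-j/2})$ in case (2).

\paragraph{Inside the Window, on $G$.} For each stream with $\rho>0$, the nonzero signs in its infinite sequence are i.i.d.\ and fair, and so are their products. A union bound over the $2|\cS|$ streams gives
\[
\Prob(G,\,U_j=u)\le2|\cS|\,2^{-(j-1)}\qquad\text{for every }u.
\]
Let $\psi(n)$ bound the expected Nash gap at the $n$-th step of window $j$, conditionally on any history before the window opens. Each value of $u$ places time $k$ at a different step of the window. So this part contributes at most $4|\cS|2^{-j}\sum_n\psi(n)$.

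In case (1), we take $\psi=2H$, and the sum is $\mathcal O(2^{2j/3})$. In case (2), the uniform steps contribute $\mathcal O(2^{j/2})$ to the sum. By Theorem~\ref{thm:track}, the remaining steps contribute $\sum_{n\le\ell_j}(\tO(n^{-1/2})+2H2^{-j})=\tO(2^{j/2})$. Adding the three parts proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:lower}}
\paragraph{The Games.} The states are $0,\dots,\kappa$ and $\dagger$, and play starts at $0$. Player 2's action has no effect. Player 1 has actions $+1$ and $-1$.
\begin{itemize}
\item At a state $j<\kappa$, action $+1$ pays $1$ and leads to $0$. Action $-1$ pays $-1$ and leads to $j+1$.
\item At $\kappa$, both actions pay $1$. Action $a$ leads to $0$ with probability $\frac12+a\theta$, and to $\dagger$ otherwise.
\item At $\dagger$, both actions pay $-1$ and lead to $0$.
\end{itemize}
Uniform play is irreducible and aperiodic. From any state, the chain reaches $0$ within $\kappa+1$ steps. With floor $\lambda$, it then follows the path $0,1,\dots,\kappa,\dagger$ with probability at least $\lambda^\kappa/4$. Hence $D(\lambda)\le1+8(\kappa+1)\lambda^{-\kappa}\le9(\kappa+1)\lambda^{-\kappa}$.

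Write $v_*=v_*^1$. We have $v_*(0)\ge0$, so $v_*(0)-v_*(\dagger)=1+v_*(0)/2\ge1$. At $\kappa$, the optimal action values therefore differ by at least $|\theta|$. At $j<\kappa$, action $+1$ has optimal value $2$ and action $-1$ has optimal value at most $0$. Consequently,
\begin{equation}\label{eq:lb}
\NG(\pi)\ge2\pi^1(-1\mid j)\quad(j<\kappa),\qquad \NG(\pi)\ge|\theta|\,\pi^1(-\operatorname{sgn}\theta\mid\kappa).
\end{equation}

\paragraph{Few Visits to $\kappa$.} Suppose that (1) or (2) fails for some $k_0\ge1$. In case (1), modify the algorithm by capping $\pi^1_k(-1\mid j)$ at $r_k/2$ for all $j<\kappa$ and $k\ge k_0$. By \eqref{eq:lb}, the cap is inactive on the event in (1), so that event still has probability at least $0.9$.

For $\kappa\ge1$, reaching state $\kappa$ at time $k$ requires action $-1$ at states $0,\dots,\kappa-1$ in the preceding $\kappa$ steps. Thus, for $k\ge k_0+\kappa$,
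\[
\Prob(S_k=\kappa)\le2^{-\kappa}(k-\kappa)^{-\kappa/(\kappa+2)}.
\]
In case (2) with $\kappa=1$, the same bound follows by taking expectations in \eqref{eq:lb}. For $\kappa=0$, it is trivial. The expected number of visits to $\kappa$ by time $T$ is therefore at most
\[
k_0+\kappa+\frac{\kappa+2}{2^{\kappa+1}}\,T^{2/(\kappa+2)}\le k_0+\kappa+T^{2/(\kappa+2)} .
\]

\paragraph{Testing the Sign of $\theta$.} Let $\theta=20r_T=\frac14T^{-1/(\kappa+2)}$, and compare $\cM_{\kappa,\theta}$ with $\cM_{\kappa,-\theta}$. They differ only in the transition from $\kappa$. Each visit contributes a Kullback--Leibler divergence of $2\theta\log\frac{1+2\theta}{1-2\theta}\le16\theta^2$. By the chain rule, the laws of the first $T$ steps have divergence at most $1+o(1)$ as $T\to\infty$. By Pinsker's inequality, their total variation distance is at most $2^{-1/2}+o(1)$, which is less than $0.8$ for large $T$.

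Now guess that the parameter is positive exactly when $\pi_T^1(+1\mid\kappa)>1/2$. By \eqref{eq:lb}, a wrong guess forces $\NG(\pi_T)\ge10r_T$. This has probability at most $0.1$ in each game, directly in case (1) and by Markov's inequality in case (2). So the total variation distance is at least $0.8$, a contradiction.

For (3), there are at most $T$ visits to $\kappa=0$ whatever is played, and the same test applies to $\hat\pi_T$.\qed

\section{Proof of Corollary~\ref{cor}}
Define a game $\cM'$ in which, at each state $s$, every action of player $-i$ produces the law of the reward and next state that $\pi^{-i}(s)$ produces in $\cM$. Player $i$'s observations against $\pi^{-i}$ in $\cM$ have the same law as its observations in self-play in $\cM'$. In $\cM'$, player $-i$ cannot gain by deviating. The Nash gap of a joint policy $\mu$ in $\cM'$ is therefore
\[
\max_s\Big(\max_{\mu'}v^i_{\mu',\pi^{-i}}(s)-v^i_{\mu^i,\pi^{-i}}(s)\Big),
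\]
which is player $i$'s suboptimality in $\cM$. The claim follows by applying Theorems~\ref{thm:track}--\ref{thm:exp} to $\cM'$.

It remains to check the two sufficient conditions. If $\pi^{-i}$ has full support, then $\cM'$ has the same possible transitions as $\cM$. If \eqref{eq:kappa} holds with $\kappa=0$, then all stationary policies of $\cM$ have expected hitting times at most $D_0$, because truncated hitting times have expectations that are continuous in the policy. In both cases, $\cM'$ satisfies Assumption~\ref{as}.\qed

\end{document}
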